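\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\olQ}{\overline{\QQ}}
\newcommand{\mc}{\mathcal}
\newcommand{\unit}{\mathbf 1}
\DeclareMathOperator{\DTM}{DTM}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Locid}{Locid}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
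\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Stratification of Tate Motives over General Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of integral Tate motives over a field is stratified if and only if its rationalization is stratified and the field has at most countably many orderings. In particular, it is stratified over every finite field and every global field. Over every algebraic extension of a global field, and over $\QQ(t)$, we classify all localizing tensor ideals, whether or not stratification holds. Over a field of infinite transcendence degree the localizing tensor ideals form a proper class. This disproves the conjectured stratification over $\mathbb C$.
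\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Barthel, Heard and Sanders \cite{BHS}, a rigidly-compactly generated tt-category $\mc T$ is called \textbf{stratified} when the Balmer--Favi support identifies its localizing tensor ideals with the subsets of $\Spc(\mc T^c)$. We ask for which fields $k$ the category $\DTM(k,\ZZ)$ of Tate motives has this property, and what its localizing ideals are when it does not. The point of departure is the main result of \cite{Rub}.

\begin{theorem}[Rubinstein]
Stratification holds for $\DTM(\olQ,\ZZ)$.
\end{theorem}

That paper also covers the algebraically closed fields which satisfy the vanishing hypothesis of Peter and Gallauer \cite{Pet,Gal}, and it conjectures that the theorem holds over $\mathbb C$. More is known about compact objects. Balmer and Gallauer \cite{BG} treated real closed fields. Schemeil and Sparks \cite{SS} have computed the spectrum with $\FF_\ell$-coefficients over every field of characteristic different from $\ell$, and the integral spectrum away from the characteristic when the rational spectrum is a point. These results classify thick ideals, whereas our subject is localizing ideals.

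Write $\Id(\mc T)$ for the collection of localizing ideals of $\mc T$. Let $X_k$ be the profinite space of orderings of $k$, and let $C_k$ be the ring of continuous functions $X_k\to\FF_2$. Let $\Tors(C_k)$ be the set of hereditary torsion classes of $C_k$-modules, that is, classes closed under submodules, quotients, extensions and direct sums. Finally, let $\Pi_k$ consist of a symbol $m_\ell$ for every prime $\ell$ and a symbol $e_\ell$ for every prime $\ell\ne\chr k$. Transcendence degrees are taken over the prime field. Our main theorem makes no assumption on the field (Theorem~\ref{main}).

\begin{theorem}\label{intromain}
Let $k$ be a field.
\begin{enumerate}
\item[(a)] If $k$ has infinite transcendence degree, then the localizing ideals of $\DTM(k,\ZZ)$ form a proper class.
\item[(b)] If $k$ has finite transcendence degree, then there is an order isomorphism
\[\Id(\DTM(k,\ZZ))\cong \Id(\DTM(k,\QQ))\times\{\text{subsets of }\Pi_k\}\times\Tors(C_k)^2 .\]
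\item[(c)] $\DTM(k,\ZZ)$ is stratified if and only if $\DTM(k,\QQ)$ is stratified and $k$ has at most countably many orderings.
\end{enumerate}
\end{theorem}

By (a), no support theory with values in a set classifies the localizing ideals over $\mathbb C$, $\mathbb R$ or $\QQ_p$, whatever the Balmer spectrum may be. For small fields we can also determine the rational factor (Theorem~\ref{small}).

\begin{theorem}\label{introsmall}
Let $k$ be a subfield of $\olQ(t)$, or of the compositum of $\overline{\FF_p(s)}$ and $\overline{\FF_p(t)}$ in $\overline{\FF_p(s,t)}$. Then $\DTM(k,\QQ)$ has exactly two localizing ideals. Hence $\DTM(k,\ZZ)$ is stratified if and only if $k$ has at most countably many orderings.
\end{theorem}

Thus stratification holds over all finite fields, number fields and global function fields, without inverting the characteristic. It fails over $\QQ(t)$ and over $\QQ(\sqrt2,\sqrt3,\sqrt5,\dots)$, where Theorem~\ref{intromain}(b) nevertheless lists every localizing ideal. With finite coefficients there is no rational factor, and the transcendence degree need not be finite (Theorem~\ref{finite}).

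\begin{theorem}
Let $\ell\neq\chr k$ be a prime with $\cd_\ell k(\sqrt{-1})<\infty$. Then $\DTM(k,\FF_\ell)$ is stratified if and only if $\ell$ is odd or $X_k$ is scattered.
\end{theorem}

The proof in \cite{Rub} rests on a hereditary t-structure and on a model by filtered vector spaces, and neither exists over a general field. As in \cite{BG,SS}, we cut the spectrum into pieces using the Bott classes $\tau$ and the symbol $\rho=\{-1\}$. The rational piece (\S\ref{sec:rational}) and the pieces $m_\ell$ and $e_\ell$ (\S\ref{sec:torsion}) are all handled by one nilpotence lemma. The pieces on which $\rho$ is invertible behave like the derived category of the Boolean ring $C_k$ (\S\ref{sec:real}), and there we build on ideas of Stevenson \cite{Ste}.

Part (a) is proved in \S\ref{sec:large}. It starts from the infinite symbol $\{t_1,t_2,\dots\}$, which Ayoub \cite[\S2]{Ayo} used to construct a nonzero motive with zero realization. Related phenomena were found by Dwyer and Palmieri \cite{DP} for truncated polynomial rings, and by Sparks \cite{Spa}, who showed that isotropic Tate motives are not stratified. To obtain a proper class, we twist Ayoub's telescope by operators on arbitrarily large vector spaces.

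One question is left unanswered.

\begin{question}\label{question}
Is $\DTM(k,\QQ)$ stratified whenever $k$ has finite transcendence degree?
\end{question}

A positive answer would mean that $\DTM(k,\ZZ)$ is stratified exactly when $k$ has finite transcendence degree and at most countably many orderings. We prove that these two conditions are necessary, and that they suffice at all torsion primes. We answer Question~\ref{question} only under Hypothesis~\ref{vanishing}, which is known for the fields in Theorem~\ref{introsmall} and conjectured for all fields of finite transcendence degree.

\section{Idempotents and Stratification}

Every tt-category below is rigidly-compactly generated and underlies a presentably symmetric monoidal stable $\infty$-category. A \emph{ring} is a commutative algebra in that $\infty$-category. We write $\Locid(\mc S)$ for the localizing ideal generated by $\mc S$, and $\Id(E)$ for the collection of localizing ideals contained in $\Locid(E)$. Two facts are used without comment. If $a\in\Locid(\mc S)$, then $a\otimes t\in\Locid(\mc S\otimes t)$. A module $M$ over a ring $K$ lies in $\Locid(K)$, being a retract of $K\otimes M$.

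\begin{remark}\label{idempotents}
We recall some material from \cite{BF} and \cite[\S\S1--2]{BHS}. A Thomason subset $Y\subseteq\Spc(\mc T^c)$ has an idempotent triangle $e_Y\to\unit\to f_Y$. If $Y=\supp(x)$, then $e_Y\otimes t\simeq t$ exactly when $t\in\Locid(x)$, and $t\simeq f_Y\otimes t$ exactly when $x\otimes t=0$. A difference $W=Y_1\setminus Y_2$ of Thomason subsets is \textbf{weakly visible}. The object $g(W)=e_{Y_1}\otimes f_{Y_2}$ depends only on $W$, and
\[g(W)\otimes g(W')\simeq g(W\cap W'),\qquad g(W)=0\iff W=\varnothing .\]
The finite localization $f_Y\otimes\mc T=\Locid(f_Y)$ has spectrum the complement of $Y$. Its weakly visible subsets are weakly visible in $\Spc(\mc T^c)$, with the same idempotents.
\end{remark}

\begin{theorem}[{\cite[Theorem~4.1, Corollary~4.9]{BHS}}]\label{bhs}
The category $\mc T$ is stratified if and only if every point $\mc P$ is weakly visible, every $\Locid(g(\mc P))$ is a minimal nonzero localizing ideal, and $\unit\in\Locid(g(\mc P):\mc P\in\Spc(\mc T^c))$. Stratification passes to finite localizations.
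\end{theorem}

The following form of the criterion does not require the spectrum to be known beforehand.

\begin{lemma}\label{criterion}
Suppose that $\Spc(\mc T^c)$ is partitioned into weakly visible subsets $W_i$, that each $\Locid(g(W_i))$ is minimal, and that $\unit\in\Locid(g(W_i):i)$. Then each $W_i$ is a point and $\mc T$ is stratified.
\end{lemma}

\begin{proof}
If $W_i$ had two points, some compact $x$ would make both $W'=W_i\cap\supp(x)$ and $W''=W_i\setminus\supp(x)$ nonempty. Minimality gives $g(W'')\in\Locid(g(W'))$. Tensoring with $g(W'')$ gives $g(W'')=0$, a contradiction. Now apply Theorem~\ref{bhs}.
\end{proof}

\begin{lemma}\label{orthogonal}
Let $(E_i)$ be a set of objects with $E_i\otimes E_j=0$ for $i\ne j$ and $\unit\in\Locid(E_i:i)$.
\begin{enumerate}
\item[(a)] Every $t\in\Locid(E_i)$ lies in $\Locid(t\otimes E_i)$.
\item[(b)] The map $\mc L\mapsto(\mc L\cap\Locid(E_i))_i$ is an order isomorphism $\Id(\mc T)\cong\prod_i\Id(E_i)$.
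\end{enumerate}
\end{lemma}

\begin{proof}
Any $t$ lies in $\Locid(t\otimes E_j:j)$. This gives (a), and shows that $\mc L$ is generated by the ideals $\mc L\cap\Locid(E_i)$. Conversely, let $\mc L$ be generated by ideals $\mc L_i\in\Id(E_i)$. Then $\mc L\otimes E_i\subseteq\mc L_i$, so $\mc L\cap\Locid(E_i)=\mc L_i$ by (a).
\end{proof}

\section{Derived Categories of Tate Motives}

\begin{definition}
Let $k$ be a field and let $R$ be $\ZZ$, $\QQ$ or $\FF_\ell$. The category $\mc T=\DTM(k,R)$ is the localizing subcategory of $\mathrm{DM}(k,R)$ generated by the twists $\unit(n)$, $n\in\ZZ$; see \cite[\S11]{CD}. For $t\in\mc T$ put
\[H^{i,n}(t)=\Hom(\unit,t(n)[i]),\qquad H(t)=\bigoplus_{i,n}H^{i,n}(t).\]
For a residue field $\kappa$ of $R$, let $\unit_\kappa$ be the ring $\unit\otimes_R\kappa$. Then $H^{i,n}(\unit_\kappa)$ is the motivic cohomology group $H^{i,n}(k,\kappa)$.
\end{definition}

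The generators are compact and invertible. Hence $H$ is conservative, and a localizing subcategory is an ideal as soon as it is closed under twists. For $R=\ZZ$, the category $\DTM(k,\QQ)$ is the finite localization $\Locid(\unit_\QQ)$. We write $\rho\in H^{1,1}(\unit)$ for the symbol $\{-1\}$, so that $2\rho=0$.

\begin{theorem}\label{inputs}
Motivic cohomology of fields has the following properties.
\begin{enumerate}
\item[(1)] $H^{i,n}(k,R)=0$ if $n<0$, if $i>n$, or if $n=0\neq i$. Moreover $H^{n,n}(k,R)=K^M_n(k)\otimes R$.
\item[(2)] If $\ell\ne\chr k$, then $H^{i,n}(k,\FF_\ell)=H^i(k,\mu_\ell^{\otimes n})$ for $i\le n$.
\item[(3)] If $\ell=\chr k$, then $H^{i,n}(k,\FF_\ell)$ vanishes for $i\ne n$ and embeds in $\Omega^n_k$ for $i=n$.
\item[(4)] $K^M_*(k)[\rho^{-1}]\cong C_k[\rho^{\pm1}]$, where $\{a\}/\rho$ is the indicator function of the orderings with $a<0$.
\item[(5)] $H^{i,n}(k,\QQ)\to H^{i,n}(k',\QQ)$ is injective for every field extension $k'/k$.
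\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{MVW} for (1), \cite{Voe} for (2) and \cite{GL} for (3). Part (4) follows from (2), the relation $2\rho=0$ and \cite[\S7]{Sch}; both sides vanish in characteristic $2$. Part (5) is the usual transfer and specialization argument.
\end{proof}

\begin{definition}
A \textbf{field object} is a nonzero ring $K$ such that every nonzero homogeneous element of $H(K)$ is invertible. Every module over such a $K$ is a coproduct of objects $K(n)[i]$, since its cohomology is free.
\end{definition}

\begin{lemma}\label{weightzero}
There is a ring map $\unit_\kappa\to K_\kappa$ with $H(K_\kappa)=\kappa$, concentrated in bidegree $(0,0)$.
\end{lemma}

\begin{proof}
Let $\mc N_a$ be the localizing subcategory of $\unit_\kappa$-modules generated by the $\unit_\kappa(-n)$ with $n\ge a$. Then $\mc N_0$ is symmetric monoidal and $\mc N_1$ is an ideal in it. So the Bousfield localization of $\mc N_0$ away from $\mc N_1$ sends the unit to a ring $K_\kappa$. Being local, it has $H^{*,n}(K_\kappa)=0$ for $n>0$. The fibre of $\unit_\kappa\to K_\kappa$ lies in $\mc N_1$, so it has no cohomology in weights $n\le0$.
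\end{proof}

\section{Minimality at the Rational Prime}\label{sec:rational}

The next lemma combines the cell structure of coconnective modules \cite[\S4.1]{Lur} with the nilpotence criterion for descent \cite[\S3]{Mat}. Fix $\varepsilon\in\{0,1\}$, and let $H^j(t)$ be the sum of the $H^{i,n}(t)$ with $i+\varepsilon n=j$. We call $j$ the \emph{degree}.

\begin{lemma}\label{nilpotence}
Let $B\to K$ be a map of nonzero rings in $\mc T$ which have no cohomology in negative degrees. Suppose that $H^0(B)$ is a graded field. Let $N$ be a compact $B$-module with $H^j(N)=0$ for $j\gg0$. Then $N\in\Locid(K)$.
\end{lemma}

\begin{proof}
All tensor products and homs in this proof are over $B$. Let $\xi\colon I\to B$ be the fibre of $B\to K$. As $H^0(B)\to H^0(K)$ is injective, $H(I)$ lives in degrees $\ge1$.

Put $Q_0=I$. Suppose that $Q_s$ has cohomology in degrees $\geq1$. Since $H^0(B)$ is a graded field, there is a free module $F_s$ on generators of degree $\ge 1$ and a map $F_s\to Q_s$ which is surjective on $H$ and bijective on $H^1$. Its cone $Q_{s+1}$ again has cohomology in degrees $\geq1$. The maps $Q_s\to Q_{s+1}$ vanish on $H$, so $\colim Q_s=0$. Thus $I$ is the colimit of the fibres $I_s$ of $I\to Q_s$. Here $I_0=0$ and $\cone(I_s\to I_{s+1})\simeq F_s$.

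Let $P$ be a module with cohomology in degrees $\le d$. Each $\hom(F_s,P)$ has cohomology in degrees $\le d-1$. So does each $\hom(I_s,P)$, and the transition maps between these are surjective in degree $d-1$. By the Milnor sequence, $\hom(I,P)$ has cohomology in degrees $\le d-1$. Iterating, we get $\Hom(I^{\otimes r},P)=0$ for $r>d$.

This applies to $P=N\otimes N^\vee$, which is finitely built from twists of $N$. Hence $\xi^{\otimes r}\otimes N=0$ for large $r$, and $N$ is a retract of $\cone(\xi^{\otimes r})\otimes N$. The latter is a finite extension of the $K$-modules $K\otimes I^{\otimes s}\otimes N$, $s<r$.
\end{proof}

\begin{hypothesis}\label{vanishing}
There is an integer $d$ such that, for $n>0$, the group $H^{i,n}(k,\QQ)$ vanishes unless $1\le i\le d$.
\end{hypothesis}

The hypothesis used in \cite{Pet,Gal,Rub} is the case $d=1$.

\begin{theorem}\label{rational}
Under Hypothesis~\ref{vanishing}, the category $\DTM(k,\QQ)$ has exactly two localizing ideals. It is stratified, and its spectrum is a single point $m_0$.
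\end{theorem}

\begin{proof}
Lemma~\ref{nilpotence}, with $\varepsilon=0$ and $B=N=\unit_\QQ$, gives $\unit_\QQ\in\Locid(K_\QQ)$. If $t\ne0$, it follows that $t\otimes K_\QQ\neq0$. This is a coproduct of twists and shifts of $K_\QQ$. So $\Locid(t)$ contains $K_\QQ$, and therefore $\unit_\QQ$. For the last sentence, apply Lemma~\ref{criterion} to the partition with one part.
\end{proof}

\begin{proposition}\label{examples}
The fields in Theorem~\ref{introsmall} satisfy Hypothesis~\ref{vanishing} with $d=2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{inputs}(5), it is enough to treat the two ambient fields. We use rational coefficients and the theorems of Borel, Quillen and Harder, as surveyed in \cite{Kah05}. In positive weight, $\olQ$ has cohomology only for $i=1$, a finite field has none, and a global function field has only $H^{1,1}$. The first case follows from the localization formula
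\[H^{i,n}(\olQ(t))\cong H^{i,n}(\olQ)\oplus\bigoplus_{x\in\olQ}H^{i-1,n-1}(\olQ).\]

The second field is a filtered union of function fields $F$ of products $Y$ of two smooth projective curves over finite fields. For such $Y$ we have $H^{i,n}(Y)=0$ when $i\neq2n$ \cite{Kah03}. In the weight $n$ coniveau spectral sequence of $Y$, the terms $E_1^{c,q}$ with $c>0$ vanish unless $q=n\le2$. Let $n>0$, and let $i<n$ or $i=n>2$. Then $H^{i,n}(F)=E_1^{0,i}$ supports no differential, so it is a quotient of $H^{i,n}(Y)=0$.
\end{proof}

\begin{remark}
The conjectures of Beilinson, Soul\'e and Parshin predict Hypothesis~\ref{vanishing} for every field of finite transcendence degree; see \cite{Kah05}. Sections~\ref{sec:torsion}--\ref{sec:large} do not use it.
\end{remark}

\section{Minimality at the Motivic and \'Etale Primes}\label{sec:torsion}

In this section and the next, $R$ is $\ZZ$ or a finite prime field, and $\ell$ ranges over the primes which are not units in $R$. We abbreviate $\unit_{\FF_\ell}$ to $\unit_\ell$. If $R$ is finite, we put $\unit_\QQ=0$. We assume the following.

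\begin{hypothesis}\label{vcd}
For each such $\ell$ we have $\cd_\ell k(\sqrt{-1})<\infty$ if $\ell\ne\chr k$, and $[k:k^\ell]<\infty$ if $\ell=\chr k$.
\end{hypothesis}

Every field of finite transcendence degree satisfies this; see \cite[II.4]{Ser} for the first condition.

\begin{definition}
For $\ell\neq\chr k$, let $\tau\in H^{0,e}(\unit_\ell)$ be a generator, where $e=[k(\mu_\ell):k]$. By Theorem~\ref{inputs}(2), we have $H^{0,*}(\unit_\ell)=\FF_\ell[\tau]$ and $H^{i,n}(\unit_\ell[\tau^{-1}])=H^i(k,\mu_\ell^{\otimes n})$. Let $D_\ell$ be the cone of $\tau\colon\unit_\ell(-e)\to\unit_\ell$. For $\ell=\chr k$ put $D_\ell=\unit_\ell$. Both $\unit_\ell$ and $D_\ell$ are compact in $\mc T$.

Let $\pi_*$ be the right adjoint of base change $\DTM(k,R)\to\DTM(\bar k,R)$. Define
\[K(m_\ell)=K_{\FF_\ell},\qquad K(e_\ell)=(\pi_*\unit_\ell)[\tau^{-1}]\quad(\ell\neq\chr k).\]
These are field objects: their cohomology rings are $\FF_\ell$ and $\FF_\ell[\beta^{\pm1}]$, with $\beta$ in bidegree $(0,1)$.
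\end{definition}

\begin{remark}\label{realrings}
We speak of the \emph{real case} when $X_k\neq\varnothing$ and $2$ is not a unit in $R$. Then $H(\unit_2)=(K^M_*(k)/2)[\tau]$, and so $H(D_2)=K^M_*(k)/2$.

The object $D_2$ is a ring. Indeed, the t-structure generated by the $\unit(n)[n]$ is compatible with $\otimes$, so the zeroth truncation of $\unit_2$ is a ring. By Theorem~\ref{inputs}(1), this truncation has cohomology $\bigoplus_nH^{n,n}(\unit_2)$. It therefore receives a map from $D_2$, which is an equivalence. Define the rings
\[B^m=D_2[\rho^{-1}],\qquad B^e=\unit_2[\tau^{-1},\rho^{-1}].\]
By Theorem~\ref{inputs}(4), $H(B^m)=C_k[\rho^{\pm1}]$ and $H(B^e)=C_k[\rho^{\pm1},\tau^{\pm1}]$. Outside the real case $\rho$ is nilpotent on every $\unit_\ell$, and we put $B^m=B^e=0$.
\end{remark}

\begin{proposition}\label{generation}
The unit lies in the localizing ideal generated by $\unit_\QQ$, the $K(m_\ell)$, the $K(e_\ell)$, $B^m$ and $B^e$.
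\end{proposition}

\begin{proof}
We have $\unit\in\Locid(\unit_\QQ,\unit_\ell:\ell)$, because $\QQ/\ZZ$ is built from the groups $\FF_\ell$. If $\ell=\chr k$, then $H(\unit_\ell)$ lives in finitely many bidegrees by Theorem~\ref{inputs}(3). Lemma~\ref{nilpotence} with $\varepsilon=1$ then gives $\unit_\ell\in\Locid(K(m_\ell))$.

Let $\ell\ne\chr k$. If a class $x$ acts on a module $M$, then the fibre of $M\to M[x^{-1}]$ is built from twists of the cone $M/x$. So $\unit_\ell$ lies in the localizing ideal generated by
\[D_\ell/\rho,\qquad \unit_\ell[\tau^{-1}]/\rho,\qquad D_\ell[\rho^{-1}],\qquad\unit_\ell[\tau^{-1},\rho^{-1}].\]
The last two objects are zero or are $B^m$ and $B^e$.

We claim that $H(D_\ell/\rho)$ lives in finitely many bidegrees, and that $H^{i,*}(\unit_\ell[\tau^{-1}]/\rho)=0$ for $i\gg0$. Suppose first that $c=\cd_\ell k$ is finite. By Theorem~\ref{inputs}(2), $H^{i,n}(\unit_\ell)$ vanishes unless $0\le i\le c$, and $\tau$ acts bijectively in weights $n\ge c$. This gives the claim. If $c$ is infinite, then $\ell=2$ and $\sqrt{-1}\notin k$. The long exact sequence of the quadratic extension $k(\sqrt{-1})/k$ shows that $\rho\colon H^i(k,\FF_2)\to H^{i+1}(k,\FF_2)$ is bijective for $i\gg0$, which again gives the claim.

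Now apply Lemma~\ref{nilpotence} twice. With $\varepsilon=1$ and $B=\unit_\ell$, it gives $D_\ell/\rho\in\Locid(K(m_\ell))$. With $\varepsilon=0$ and $B=\unit_\ell[\tau^{-1}]$, so that $H^0(B)=\FF_\ell[\tau^{\pm1}]$, it gives $B/\rho\in\Locid(K(e_\ell))$.
\end{proof}

\begin{definition}
Put $Y_\rho=\supp(\cone\rho)$. To each generator $E$ we attach a weakly visible subset $W_E$:
\[\begin{array}{c|l}
E&W_E\\ \hline
\unit_\QQ&\Spc(\mc T^c)\setminus\bigcup_\ell\supp(\unit_\ell)\\
K(m_\ell)&\supp(D_\ell)\cap Y_\rho\\
K(e_\ell)&(\supp(\unit_\ell)\cap Y_\rho)\setminus\supp(D_\ell)\\
B^m&\supp(D_2)\setminus Y_\rho\\
B^e&\supp(\unit_2)\setminus(\supp(D_2)\cup Y_\rho).
\end{array}\]
Outside the real case the last two sets are taken to be empty. These sets partition $\Spc(\mc T^c)$. Indeed, the sets $\supp(\unit_\ell)$ are pairwise disjoint and contain $\supp(D_\ell)$, and $\supp(\unit_\ell)\subseteq Y_\rho$ whenever $\rho$ is nilpotent on $\unit_\ell$.
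\end{definition}

\begin{proposition}\label{pieces}
The generators $E$ satisfy the assumptions of Lemma~\ref{orthogonal}, and $\Locid(E)=\Locid(g(W_E))$.
\end{proposition}

\begin{proof}
We first show that $E\otimes g(W_E)\simeq E$. Each of the classes $\ell$, $\tau$, $\rho$ which enters the definition of $W_E$ is zero or invertible in the ring $E$, according as $W_E$ is required to lie inside or outside the corresponding support. If the class is zero, then $E$ lies in the localizing ideal generated by its cone. If it is invertible, then $E$ annihilates the cone. For $\tau$ and $R=\ZZ$, this last point needs a comment. We know that $E\otimes_{\unit_\ell}D_\ell=0$, and the Postnikov filtration of $\FF_\ell\otimes^L_\ZZ\FF_\ell$ exhibits $E\otimes D_\ell$ as an extension of two shifts of this object. Remark~\ref{idempotents} now gives $E\otimes g(W_E)\simeq E$.

Since the $W_E$ are disjoint, distinct generators have zero tensor product. Tensoring Proposition~\ref{generation} with $g(W_E)$ gives $g(W_E)\in\Locid(E)$.
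\end{proof}

\begin{corollary}\label{minimal}
The ideals $\Locid(K(m_\ell))$ and $\Locid(K(e_\ell))$ are minimal.
\end{corollary}

\begin{proof}
Let $K$ be one of these field objects and let $0\ne t\in\Locid(K)$. By Lemma~\ref{orthogonal}(a), $t\otimes K\ne0$. Hence $K\in\Locid(t)$.
\end{proof}

\section{Localizing Ideals at the Real Primes}\label{sec:real}

We keep Hypothesis~\ref{vcd} and assume that we are in the real case. Write $X=X_k$ and $C=C_k$, and let $B$ be either $B^m$ or $B^e$.

\begin{remark}\label{closedsets}
By Theorem~\ref{inputs}(4), $C$ acts on $\unit[\rho^{-1}]$, and hence naturally on $H(t)$ for all $t\in\Locid(B)$. For $\mc X\in\Tors(C)$ we therefore have a localizing ideal
\[\mc L_{\mc X}=\{t\in\Locid(B):H(t)\in\mc X\}.\]
The cyclic $C$-modules are the rings $C(Z)$ of continuous $\FF_2$-valued functions on closed subsets $Z\subseteq X$. Let $\unit_Z$ be the finite localization of $\unit$ which inverts $\rho$ and every $x\in K^M_n(k)$, $n\geq 0$, with $x/\rho^n=1$ on $Z$. Put $t_Z=t\otimes\unit_Z$. For $t\in\Locid(B)$ we have $H(t_Z)=H(t)\otimes_CC(Z)$. In particular, $B_\alpha$ is a field object for each $\alpha\in X$.

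We have $\unit_\alpha=g(U_\alpha)$, where $U_\alpha$ is the set of primes at which the classes just named are invertible. The $U_\alpha$ partition the complement of $Y_\rho$. Indeed, the unit of the local category at a prime has a local endomorphism ring \cite[\S4]{Bal}, so every idempotent of $C$ becomes $0$ or $1$ there. Thus $W_B$ is partitioned into the weakly visible sets $W_B\cap U_\alpha$, and Proposition~\ref{pieces} gives
\[\Locid(g(W_B\cap U_\alpha))=\Locid(B_\alpha).\]
\end{remark}

Part (b) below adapts Stevenson's argument for absolutely flat rings \cite{Ste}.

\begin{proposition}\label{scattered}
\textup{(a)} Each $\Locid(B_\alpha)$ is minimal.

\textup{(b)} We have $B\in\Locid(B_\alpha:\alpha\in X)$ if and only if $X$ is scattered.

\textup{(c)} If $\mc T$ is stratified, then $X$ is scattered.
\end{proposition}

\begin{proof}
(a) Let $0\ne t\in\Locid(B_\alpha)$. Then $t\simeq t_\alpha$, so $t\otimes B_\alpha\simeq t\otimes B$. This is nonzero by Lemma~\ref{orthogonal}(a), whence $B_\alpha\in\Locid(t)$.

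(b) Let $X^\gamma$ be the Cantor--Bendixson derivatives of $X$. The fibre of $B_{X^\gamma}\to B_{X^{\gamma+1}}$ is the coproduct of the $B_\alpha$ over the isolated points of $X^\gamma$. At a limit ordinal, $B_{X^\gamma}$ is the colimit of the earlier terms. By induction, the fibre of $B\to B_{X^\gamma}$ lies in $\Locid(B_\alpha:\alpha\in X)$. If $X$ is scattered, then some $X^\gamma$ is empty, and so $B$ lies in this ideal.

Otherwise $X$ has a nonempty closed subset $Z$ without isolated points, and $C(Z)$ has no simple submodule. So $C$ is not in the torsion class $\mc X$ generated by the simple modules. Then $\mc L_{\mc X}$ contains every $B_\alpha$, but not $B$.

(c) By Theorem~\ref{bhs}, $B\in\Locid(g(\mc P):\mc P\in W_B)$. Each of these $g(\mc P)$ lies in some $\Locid(B_\alpha)$, so (b) applies.
\end{proof}

\begin{theorem}\label{torsionclasses}
If $k$ is countable, then $\mc X\mapsto\mc L_{\mc X}$ is an order isomorphism $\Tors(C)\cong\Id(B)$.
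\end{theorem}

\begin{proof}
A hereditary torsion class is generated by its cyclic modules, and $C(Z)\in\mc X$ if and only if $B_Z\in\mc L_{\mc X}$. So the map is an order embedding. Given $\mc L\in\Id(B)$, let $\mc Z=\{Z:B_Z\in\mc L\}$, and let $\mc X$ be generated by the $C(Z)$ with $Z\in\mc Z$. By Lemma~\ref{orthogonal}(a), both $\mc L$ and $\mc L_{\mc X}$ are generated by the $B$-modules they contain. It is therefore enough to show that they contain the same $B$-modules $M$.

Suppose that $M\in\mc L$. Let $m\in H(M)$ be homogeneous, with $Cm\cong C(Z)$. We show that $Z\in\mc Z$, which gives $H(M)\in\mc X$. The map $B_Z\to M_Z$ defined by $m$ is injective on $H$. Its fibre $\xi\colon N\to B_Z$ is therefore a \emph{ghost}, meaning that $H(\xi)=0$.

The ring $C(Z)$ is countable and Boolean, so its ideals are direct sums of ideals generated by idempotents. Hence every graded $H(B_Z)$-module is flat and has projective dimension at most one. By flatness, $\xi\otimes_{B_Z}N$ is a ghost. By the dimension bound, every $B_Z$-module is the cone of a map between retracts of free modules, so a composite of two ghosts vanishes. Thus $\xi\otimes_{B_Z}\xi=0$. It follows that $B_Z$ is a retract of an extension of $M_Z$ and $N\otimes_{B_Z}M_Z$. Both lie in $\mc L$, so $Z\in\mc Z$.

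Conversely, suppose that $H(M)\in\mc X$. Bousfield localization in $B$-modules gives a triangle $M'\to M\to L$. Here $M'$ is built from the $B_Z(n)[i]$ with $Z\in\mc Z$, and these objects have no nonzero maps to $L$. Then $M'\in\mc L$ and $H(L)\in\mc X$. If $L\ne0$, there is thus a nonzero homogeneous $m\in H(L)$ which is killed by the ideal of some $Z\in\mc Z$. Now $B_Z$ is a sequential colimit of retracts $B_V$ of $B$, where $V$ runs through clopen neighbourhoods of $Z$. The class $m$ gives compatible maps $B_V\to L$, hence a nonzero map $B_Z\to L$. This is impossible. So $L=0$ and $M\in\mc L$.
\end{proof}

\section{Brown--Adams Representability and Large Fields}\label{sec:large}

We now construct a proper class of localizing ideals over an explicit algebra $S$, and then move them into Tate motives. All vector spaces are over $\QQ$.

\begin{definition}
Let $V$ have basis $v_0,\dots,v_6$. For $n\geq0$, let $V_n$ be a copy of $V$ in bidegree $(2,2)$, with basis $v_{n,i}$. For a finite set $J$ of indices put $V_J=\bigotimes_{n\in J}V_n$. Let
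\[S=\bigotimes_{n\ge0}(\QQ\oplus V_n)=\bigoplus_JV_J,\qquad V_n\cdot V_n=0.\]
We view $S$ as a commutative algebra in weight-graded complexes, with zero differential, and write $D(S)$ for its derived category.
\end{definition}

\begin{theorem}[G\"obel--May {\cite{GM}}, after Corner and Shelah]\label{rigid}
Every infinite-dimensional vector space has four subspaces such that the only endomorphisms preserving all four are the scalars.
\end{theorem}

\begin{definition}\label{operators}
Let $W=W'[[x]]$, where $W'$ is any nonzero vector space. Given $b\in\End(W)$, we equip $W$ with seven operators. We take $a_0=\mathrm{id}$, $a_1=x$ and $a_6=b$. The operators $a_2,\dots,a_5$ are projections onto four subspaces as in Theorem~\ref{rigid}, chosen independently of $b$.
\end{definition}

\begin{remark}\label{systems}
A \emph{system} is a sequence $Y=(Y_n)_{n\ge0}$ of vector spaces with isomorphisms
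\[Y_n\xrightarrow{\ \sim\ }V\otimes Y_{n+1},\qquad y\mapsto\sum_iv_i\otimes p_i(y).\]
Via $Y\mapsto Y_0$, systems are the same as modules over the algebra $\colim_n\End(V^{\otimes n})$. The functor $Y\mapsto Y_n$ is cut out by an idempotent of this algebra, so it is represented by a projective system $P_n$.

Define a system $U_b$ by $(U_b)_n=\colim_mV^{\otimes m}\otimes W$. The transition maps apply $w\mapsto\sum_iv_i\otimes a_iw$ in the last factor, and are injective since $a_0=\mathrm{id}$. The term $m=0$ is a copy of $W$ in $(U_b)_n$, on which $p_i$ acts as $a_i$. An element $u\in(U_b)_n$ has two evident properties:
\begin{enumerate}
\item[(i)] for $m\gg0$, the element $p_0^m(u)$ lies in $W$ and does not depend on $m$;
\item[(ii)] if $u\ne0$, some composite of the $p_i$ carries $u$ to a nonzero element of $W$.
\end{enumerate}
A map $f\colon U_b\to Y$ is a sequence of linear maps $f_n\colon W\to Y_n$ with $p_if_n=f_{n+1}a_i$. Hence $U_b$ is a sequential colimit of the projectives $W\otimes P_n$, and
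\begin{equation}\label{limits}
\Hom(U_b,Y)=\lim\nolimits_n\Hom(W,Y_n),\qquad\Ext^1(U_b,Y)=\lim\nolimits^1_n\Hom(W,Y_n).
\end{equation}
\end{remark}

The proof of part (b) below is a Baire category argument in the spirit of Chase's lemma \cite{Cha}.

\begin{lemma}\label{bounded}
\textup{(a)} We have $\End(U_b)=\QQ$, and $\Hom(U_b,U_{b'})=0$ for $b\ne b'$.

\textup{(b)} Let $\delta$ be a limit ordinal. Let $Y$ be the union of a continuous chain of subsystems $(Y^\gamma)_{\gamma<\delta}$, with $Y^0=0$ and $Y^{\gamma+1}/Y^\gamma\cong U_b$. Then every map $U_b\to Y$ factors through some $Y^\gamma$.
\end{lemma}

\begin{proof}
Consider $f\colon U_b\to Y$, where $Y$ has a continuous filtration of any length with factors $U_{b'}$. Let $W^\gamma$ be the space of $w\in W$ with $f_n(w)\in Y^\gamma$ for some $n$, and hence for all larger $n$. These spaces form a continuous exhaustive chain, and they are stable under the $a_i$. Let $w\in W^{\gamma+1}$. By (i), for $n\gg0$ the image of $f_n(w)$ in $Y^{\gamma+1}/Y^\gamma$ is a fixed element $\varphi_\gamma(w)\in W$. The map $\varphi_\gamma\colon W^{\gamma+1}\to W$ intertwines the seven operators, and its kernel is $W^\gamma$. By (ii),
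\begin{equation}\label{detect}
\varphi_\gamma\ne0\quad\text{whenever some $f_n(w)$ lies in $Y^{\gamma+1}\setminus Y^\gamma$.}
\end{equation}

For (a), take $Y=U_{b'}$ with the one-step filtration. The linear map $f\mapsto\varphi_0$ is injective by \eqref{detect}. By Theorem~\ref{rigid}, $\varphi_0$ is a scalar $c$, and $cb=cb'$.

For (b), it suffices by \eqref{detect} to show that only finitely many $\varphi_\gamma$ are nonzero. Each $W/W^\gamma$ has a continuous filtration whose factors are $\QQ[x]$-submodules of $W$. Hence it has no $x$-torsion. It is also $x$-adically separated. Indeed, suppose that $w\in W^{\eta+1}\setminus W^\eta$, with $\eta\ge\gamma$, is divisible by every power of $x$ modulo $W^\gamma$. The quotients lie in $W^{\eta+1}$, since $W/W^{\eta+1}$ has no $x$-torsion. Then $\varphi_\eta(w)\in\bigcap_mx^mW=0$, which is false.

So every $W^\gamma$ is closed in the complete metrizable group $W$. Suppose that $\varphi_{\gamma_j}\ne0$ for $\gamma_1<\gamma_2<\cdots$. The union $N=\bigcup_jW^{\gamma_j}$ is $W$ or a member of the chain, so it is complete. By Baire's theorem some $W^{\gamma_j}$ is open in $N$, and hence contains $x^mN$ for some $m$. As $W/W^{\gamma_j}$ has no $x$-torsion, $W^{\gamma_j}=N$. This contradicts $\varphi_{\gamma_j}\ne0$.
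\end{proof}

\begin{lemma}\label{perp}
For $b\ne b'$ there is a system $Y\supseteq U_{b'}$ with $\Hom(U_b,Y)=0=\Ext^1(U_b,Y)$.
\end{lemma}

\begin{proof}
Consider any continuous chain which starts at $Y^0=U_{b'}$, and in which each step $0\to Y^\gamma\to Y^{\gamma+1}\to U_b\to0$ is a nonsplit extension. We claim that $\Hom(U_b,Y^\gamma)=0$ for all $\gamma$. For $\gamma=0$ this is Lemma~\ref{bounded}(a). At a successor, a composite $U_b\to Y^{\gamma+1}\to U_b$ is a scalar, which vanishes because the extension does not split. At a limit, apply Lemma~\ref{bounded}(b) to $Y^\gamma/Y^0$.

We choose the chain by the small object argument, as in \cite{ET}. Fix a regular cardinal $\mu>\dim W$ and perform $\mu$ rounds. In each round, well-order the group $\Ext^1(U_b,-)$ of the system reached at the start of the round. Treat its elements in turn. If the image of an element is still nonzero, pass to the extension which that image defines, there killing it. By \eqref{limits}, $\Ext^1(U_b,-)$ commutes with $\mu$-filtered colimits. It therefore vanishes on the union $Y$.
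\end{proof}

\begin{proposition}\label{classS}
The localizing ideals of $D(S)$ form a proper class.
\end{proposition}

\begin{proof}
For $b\in\End(W)$, let $T_b\in D(S)$ be the homotopy colimit of
\[S\otimes W\to S(2)[2]\otimes W\to S(4)[4]\otimes W\to\cdots,\]
where the map leaving the $n$-th term is $\sum_iv_{n,i}\otimes a_i$. We show that $T_{b'}\notin\Locid(T_b)$ for $b\ne b'$. This suffices, because $\End(W)$ can be made arbitrarily large.

Take $Y$ as in Lemma~\ref{perp}. For a finite set $I$ of indices, choose $m$ with $I\subseteq[0,m)$ and put $Y^I=V_{[0,m)\setminus I}\otimes Y_m$, forgetting the gradings. The structure isomorphisms of $Y$ make this independent of $m$. For $n\notin I$ there is a canonical isomorphism $V_n\otimes Y^{I\cup\{n\}}\cong Y^I$.

Let $\Theta$ be the $S$-module with zero differential which has $\prod_{|I|=j}Y^I$ in bidegree $(-2j,-2j)$, with the following action. For $v\in V_n$, the $I$-component of $v\cdot y$ is $v\otimes y_{I\cup\{n\}}$ if $n\notin I$, and is zero if $n\in I$. These operators commute and satisfy $V_n\cdot V_n=0$, as required.

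By the Milnor sequence, the maps from $T_b$ to the twists and shifts of $\Theta$ are computed by $\lim$ and $\lim^1$ of the towers
\[n\longmapsto\prod_{|I|=n+c}\Hom(W,Y^I),\qquad c\in\ZZ .\]
The only nonzero components of the transition maps go from $(n+1,I\cup\{n\})$ to $(n,I)$, where $n\notin I$. These arrows partition the pairs $(n,I)$ into chains, and each tower is the product of the towers supported on the chains. The set $I\cap[n,\infty)$ is constant along a chain. If it is nonempty, then the chain is finite and contributes nothing. If it is empty, then $I=[0,n)\setminus J$ for a fixed $J$ with $|J|=-c$. For $n\gg0$ such a chain gives $V_J$ tensored with the tower in \eqref{limits}. Hence $\lim$ and $\lim^1$ are
\[\prod_{|J|=-c}V_J\otimes\Hom(U_b,Y)\qquad\text{and}\qquad\prod_{|J|=-c}V_J\otimes\Ext^1(U_b,Y).\]
Both vanish, so no object of $\Locid(T_b)$ has a nonzero map to $\Theta$. The same computation for $b'$, with $c=0$, shows that $\Hom(T_{b'},\Theta)$ surjects onto $\Hom(U_{b'},Y)\ne0$.
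\end{proof}

\begin{remark}\label{phantoms}
A map is \emph{phantom} if its composite with every map from a compact object is zero. Phantoms are stable under tensoring with any object. If the category of compact objects is essentially countable, then Brown--Adams representability holds \cite{Nee}, and the composite of two phantoms is zero \cite[\S4]{CS}. This applies to $D(S)$.
\end{remark}

\begin{theorem}\label{large}
If $k$ has infinite transcendence degree, then the localizing ideals of $\DTM(k,\QQ)$ form a proper class.
\end{theorem}

\begin{proof}
The automorphism space of $\unit(1)$ is discrete, and the symmetry of $\unit(1)\otimes\unit(1)$ is the identity \cite[Lecture~15]{MVW}. So $n\mapsto\unit(-n)$ extends to a symmetric monoidal left adjoint from weight-graded complexes to $\DTM(k,\QQ)$. Its right adjoint is conservative, preserves colimits and satisfies the projection formula. By \cite[Proposition~5.29]{MNN}, $\DTM(k,\QQ)$ is the category of modules over a weight-graded commutative algebra $A$ with $H(A)=H^{*,*}(k,\QQ)$.

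Choose algebraically independent elements $t_{n,i}\in k$, for $n\ge0$ and $0\le i\le7$. A symbol of distinct $t_{n,i}$ is nonzero in $H(A)$: take iterated residues in the subfield they generate, and use Theorem~\ref{inputs}(5). The exterior algebra $\Lambda$ on generators $u_{n,i}$ of bidegree $(1,1)$ is a free commutative algebra. We thus obtain algebra maps
\[S\to\Lambda\to A,\qquad v_{n,i}\mapsto u_{n,7}u_{n,i},\qquad u_{n,i}\mapsto\{t_{n,i}\}.\]

Let $S_m\subset S$ and $\Lambda_m\subset\Lambda$ be the subalgebras on the generators with $n<m$. The map $S_m\to\Lambda_m$ has an $S_m$-linear retraction, which kills the monomials outside its image. The map $\Lambda_m\to A$ has a $\Lambda_m$-linear retraction in the derived category. To see this, choose a linear form on $A$ which is nonzero on the top class of $\Lambda_m$. Its adjoint is a module map from $A$ to a twisted shift of the linear dual of $\Lambda_m$, and this restricts to an isomorphism on $\Lambda_m$. Hence $S_m\to A$ splits over $S_m$.

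Every compact $S$-module is a retract of $P\otimes_{S_m}S$, for some $m$ and some compact $S_m$-module $P$. The cohomology of $P\otimes_{S_m}S$ is the colimit of the groups $H(P\otimes_{S_m}S_{m'})$, and each of them injects into $H(P\otimes_{S_m}A)$. By duality, the fibre $\xi\colon N\to S$ of $S\to A$ is phantom. Remark~\ref{phantoms} gives $\xi\otimes\xi=0$. So $S$ is a retract of an extension of $A$ and $N\otimes_SA$, and $S\in\Locid(A)$ in $D(S)$.

Suppose now that $M,M'\in D(S)$, and that $M'\otimes_SA\in\Locid(M\otimes_SA)$ in $A$-modules. Restricting scalars gives $M'\otimes_SA\in\Locid(M)$. Since $S\in\Locid(A)$, we get $M'\in\Locid(M)$. The motives $T_b\otimes_SA$ therefore generate pairwise distinct localizing ideals.
\end{proof}

\section{Stratification over a General Field}

It remains to assemble the preceding sections.

\begin{theorem}\label{main}
Let $k$ be a field and $\mc T=\DTM(k,\ZZ)$.
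\begin{enumerate}
\item[(a)] If $k$ has infinite transcendence degree, then $\Id(\mc T)$ is a proper class.
\item[(b)] Otherwise $\Id(\mc T)\cong\Id(\DTM(k,\QQ))\times\{\text{subsets of }\Pi_k\}\times\Tors(C_k)^2$.
\item[(c)] $\mc T$ is stratified if and only if $\DTM(k,\QQ)$ is stratified and $X_k$ is at most countable.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Id(\DTM(k,\QQ))=\Id(\unit_\QQ)\subseteq\Id(\mc T)$, so (a) follows from Theorem~\ref{large}.

For (b), the field $k$ is countable and satisfies Hypothesis~\ref{vcd}. Apply Lemma~\ref{orthogonal}(b) to the generators of Proposition~\ref{pieces}. The factors are identified in Corollary~\ref{minimal} and Theorem~\ref{torsionclasses}. If $X_k=\varnothing$, then $\Tors(C_k)$, $\Id(B^m)$ and $\Id(B^e)$ are all singletons.

For (c), a stratified category has only a set of localizing ideals. By Theorem~\ref{large}, each side of the equivalence therefore forces $k$ to have finite transcendence degree. Then Hypothesis~\ref{vcd} holds. Moreover $X_k$ is compact and metrizable, so it is scattered if and only if it is at most countable. The forward implication now follows from Theorem~\ref{bhs} and Proposition~\ref{scattered}(c).

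For the converse, partition $\Spc(\mc T^c)$ into the points of $\Spc(\DTM(k,\QQ)^c)$, the sets $W_{K(m_\ell)}$ and $W_{K(e_\ell)}$, and the sets $W_B\cap U_\alpha$ for $B\in\{B^m,B^e\}$ and $\alpha\in X_k$. All are weakly visible, by Remarks~\ref{idempotents} and~\ref{closedsets}. Their idempotents generate minimal ideals, by the assumption on $\DTM(k,\QQ)$, Corollary~\ref{minimal} and Proposition~\ref{scattered}(a). The ideal which they generate together contains $\unit_\QQ$ by assumption. It contains the $K(m_\ell)$ and $K(e_\ell)$ by Proposition~\ref{pieces}, and $B^m$ and $B^e$ by Proposition~\ref{scattered}(b). Hence it contains $\unit$ by Proposition~\ref{generation}, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{theorem}\label{small}
Let $k$ satisfy Hypothesis~\ref{vanishing}; for example, let $k$ be as in Theorem~\ref{introsmall}. Then
\[\Id(\DTM(k,\ZZ))\cong\{\text{subsets of }\{m_0\}\sqcup\Pi_k\}\times\Tors(C_k)^2,\]
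and $\DTM(k,\ZZ)$ is stratified if and only if $k$ has at most countably many orderings.
\end{theorem}

\begin{proof}
By Theorem~\ref{rational}, $\DTM(k,\QQ)$ is stratified and has two localizing ideals. By Theorem~\ref{large}, $k$ has finite transcendence degree. Now apply Theorem~\ref{main}. The examples are given by Proposition~\ref{examples}.
\end{proof}

\begin{theorem}\label{finite}
Let $\ell$ be a prime. Assume that $\cd_\ell k(\sqrt{-1})<\infty$ if $\ell\ne\chr k$, and that $[k:k^\ell]<\infty$ if $\ell=\chr k$. Then $\DTM(k,\FF_\ell)$ is stratified if and only if $\ell$ is odd or $X_k$ is scattered.
\end{theorem}

\begin{proof}
Take $R=\FF_\ell$ in \S\S\ref{sec:torsion}--\ref{sec:real}. Necessity is Proposition~\ref{scattered}(c). For sufficiency, use the last paragraph of the proof of Theorem~\ref{main}; the rational part of the spectrum is now empty.
\end{proof}

\end{document}
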